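\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\begin{document}
\title[Heat content and smoothness]{The heat content detects smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The heat content of a smooth domain in $\R^m$ has a complete asymptotic series in which only odd powers of $t^{1/2}$ follow the constant term. We prove the converse for $m=2,3$: a measurable set of finite measure whose heat content has such a series is a smooth domain. This is false for every $m\ge4$, but it holds in all dimensions for sets which are sufficiently flat at small scales. It follows that for $m=2,3$ the measurable sets with the same heat content as a given smooth domain are all smooth, and form a compact family in the $C^\infty$ topology modulo translations. No topological hypothesis is required.\\
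Subject classification: 58J35; 58J53; 35K05; 49Q15
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Basic assumptions}
Throughout, $m\ge2$ and $\Omega\subset\R^m$ is a measurable set with $0<|\Omega|<\infty$. Sets which differ by a null set are identified. A {\it smooth domain} is the interior of a compact $m$-dimensional submanifold of $\R^m$ with $C^\infty$ boundary; it need not be connected. We write $\one_\Omega$ for the indicator function, $\sd$ for the symmetric difference, and $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product.

\subsection{Heat content}
Give $\Omega$ temperature $1$ and its complement temperature $0$, and let heat flow freely in $\R^m$. The heat which remains in $\Omega$ at time $t$ is the {\it heat content}
$$
\beta_\Omega(t):=(4\pi t)^{-m/2}\int_\Omega\int_\Omega e^{-|x-\tilde x|^2/(4t)}\,dx\,d\tilde x\,.
$$
We say that $\beta_\Omega$ has a {\it regular series} if there are real numbers $b_j$ with
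\begin{equation}\label{eqn-1.a}
\beta_\Omega(t)\sim|\Omega|+\sum_{j=0}^\infty b_jt^{j+1/2}\quad\text{as }t\downarrow0\,.
\end{equation}
The following facts are known.

\begin{theorem}\label{thm-1.1}
\ \begin{enumerate}
\item $\Omega$ has finite perimeter $\mathcal P(\Omega)$ if and only if $|\Omega|-\beta_\Omega(t)=O(t^{1/2})$. In that case $\beta_\Omega(t)=|\Omega|-\pi^{-1/2}\mathcal P(\Omega)t^{1/2}+o(t^{1/2})$.
\item The heat content of a smooth domain has a regular series.
\end{enumerate}
\end{theorem}

Assertion (1) is due to Miranda, Pallara, Paronetto and Preunkert \cite{MPPP}. The complete series in (2) was established by van den Berg and Gilkey \cite{BG} in a much more general setting. The parity argument which removes the integer powers of $t$ in the present case is recalled in Remark~\ref{rem-2.3}.

\subsection{The converse}
The purpose of heat content asymptotics is to recover the geometry of $\Omega$ from $\beta_\Omega$. The first term does this for an arbitrary set, by Theorem~\ref{thm-1.1}~(1). The higher terms are curvature integrals, and they can be interpreted only if the boundary is already known to be smooth. Our main result is that in the plane and in space the series itself supplies this knowledge.

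\begin{theorem}\label{thm-1.2}
Let $m=2$ or $m=3$. Then $\beta_\Omega$ has a regular series if and only if $\Omega$ is a smooth domain.
\end{theorem}

The set is not assumed to be open or bounded, and nothing is assumed about the values of the $b_j$. To describe what happens in higher dimensions, put
$$
\delta_\Omega(r):=\sup_{x\in\R^m}\ \inf_H\ r^{-m}\,|(\Omega\sd H)\cap B(x,r)|\,,
$$
where $H$ ranges over all half-spaces, including those which miss or contain the ball. For a bounded $C^1$ domain, $\delta_\Omega(r)\to0$ as $r\downarrow0$.

\begin{theorem}\label{thm-1.3}
\ \begin{enumerate}
\item For every $m\ge2$ there is $\delta_m>0$ with the following property. If $\beta_\Omega$ has a regular series and $\limsup_{r\downarrow0}\delta_\Omega(r)<\delta_m$, then $\Omega$ is a smooth domain.
\item For every $m\ge4$ there is a bounded open set whose heat content has a regular series, and whose boundary has two conical singularities and is otherwise smooth.
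\end{enumerate}
\end{theorem}

Thus the restriction on the dimension in Theorem~\ref{thm-1.2} is sharp.

\subsection{Isoheat sets}
Let $\operatorname{Iso}(\Omega_0)$ be the collection of all measurable sets of finite measure whose heat content equals that of $\Omega_0$ for all $t>0$. Smooth domains $\Omega_n$ {\it converge in $C^\infty$} to a smooth domain $\Omega_0$ if $|\Omega_n\sd\Omega_0|\to0$ and the $\partial\Omega_n$ are eventually normal graphs over $\partial\Omega_0$ of functions which tend to $0$ with all their derivatives.

\begin{theorem}\label{thm-1.4}
Let $\Omega_0\subset\R^m$ be a smooth domain.
\begin{enumerate}
\item Let $m\ge2$. If $\Omega_n\in\operatorname{Iso}(\Omega_0)$ and $|\Omega_n\sd\Omega_0|\to0$, then $\Omega_n$ is a smooth domain for large $n$, and $\Omega_n\to\Omega_0$ in $C^\infty$.
\item Let $m=2$ or $m=3$. Every member of $\operatorname{Iso}(\Omega_0)$ is a smooth domain. Every sequence in $\operatorname{Iso}(\Omega_0)$ has a subsequence which, after translations, converges in $C^\infty$ to a member of $\operatorname{Iso}(\Omega_0)$.
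\end{enumerate}
\end{theorem}

In particular, the heat content of a smooth solid in $\R^3$ bounds its curvature and all derivatives of its curvature, prevents distant parts of its boundary from approaching each other, and determines it up to finitely many ambient isotopy classes. Compactness cannot be improved to finiteness up to congruence; see Remark~\ref{rem-4.5}. For $m\ge4$, Theorem~\ref{thm-1.3}~(2) concerns only the asymptotic series, and we do not know whether Theorem~\ref{thm-1.4}~(2) remains true.

\subsection{Earlier work}
By uniqueness for the Laplace transform, knowing $\beta_\Omega$ is the same as knowing the distribution of the distance between two points of $\Omega$. For convex sets this is equivalent to knowing the measure of the chords of each length. Mallows and Clark \cite{MC} answered a question of Blaschke by finding two non-congruent convex polygons for which these data agree. There are uniqueness theorems within special classes. Among the most recent are those of O'Hara \cite{OH} for generic polygonal domains, and of Endo, Gittins and Walker \cite{EGW} for triangles, parallelograms and certain trapezia. Van den Berg and Gittins \cite{BGi} showed that the corners of a polygon produce a term of order $t$; see Lu and Rowlett \cite{LR} for corners and the heat trace. In these results on corners the type of singularity is prescribed in advance.

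The closest precedent for Theorem~\ref{thm-1.2} known to us is the theorem of Smith and Zworski \cite{SZ}: a bounded, compactly supported real potential is smooth if and only if its relative heat trace has a complete expansion. The model for Theorem~\ref{thm-1.4} is the compactness of Dirichlet isospectral families of smooth plane domains, due to Melrose \cite{Me} and to Osgood, Phillips and Sarnak \cite{OPS}. For closed three-manifolds see Anderson \cite{A} and Li, Wu and Zhou \cite{LWZ}. These compactness theorems start from smooth objects and rely on the local formulas for the heat coefficients. Such formulas are not available for a measurable set, and we do not use them.

\subsection{Outline of the proofs}
In Section~\ref{sect-2} we form a linear combination of heat kernels which annihilates many terms of Equation~\eqref{eqn-1.a}, but whose second variation at a half-space is still non-negative. The resulting functional is small at scale $\rho$ by hypothesis. For a nearly flat set, it controls the part of the boundary which is not smooth at that scale. In Section~\ref{sect-3} this gives smooth approximations to $\Omega$ which converge at any prescribed polynomial rate. The construction by successive diffeomorphisms is in the style of Reifenberg \cite{R}, and each step resembles a step of threshold dynamics, whose relation to the heat content was found by Esedo\=glu and Otto \cite{EO}.

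In Section~\ref{sect-4} we show that a remainder $O(t^{3/2})$ gives the boundary square integrable curvature in a weak sense, and that this forces flatness if $m\le3$. In Section~\ref{sect-5} we find pairs of cones whose irregular terms cancel if $m\ge4$.

\section{A kernel which annihilates the series}\label{sect-2}
Fix an integer $q\ge m+4$. In this section and the next, $c$, $C$ and the constants implicit in $O(\cdot)$ are positive and depend only on $m$ and $q$. Let
$$G_r(x):=(4\pi r^2)^{-m/2}e^{-|x|^2/(4r^2)},\qquad V_0(s):=(4\pi)^{-1/2}\int_0^se^{-u^2/4}du\,.$$

\subsection{The kernel}
\begin{lemma}\label{lem-2.1}
There are $\lambda>1$ and $c_0,\dots,c_q\in\R$ with
\begin{equation}\label{eqn-2.a}
\sum_ic_i=1,\qquad\sum_ic_i\lambda^{i(2j+1)}=0\quad(0\le j<q),
\end{equation}
such that $k:=\sum_ic_iG_{\lambda^i}$ has the following properties.
\begin{enumerate}
\item $k*\one_{\{x_m>0\}}=\frac12+V(x_m)$, where $V$ is odd, $\kappa:=V'(0)>0$, and $V(s)\ge c\min(s,1)$ for $s\ge0$.
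\item The operator $T_0w(y):=\kappa^{-1}\int_{\R^{m-1}}k(y-y',0)w(y')dy'$ on $L^2(\R^{m-1})$ satisfies
$\|w-T_0w\|^2\le C\langle w-T_0w,w\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the $c_i$ by
$$\sum_{i=0}^qc_iz^i=\prod_{j=0}^{q-1}\frac{1-z\lambda^{-2j-1}}{1-\lambda^{-2j-1}}\,.$$
Then Equation~\eqref{eqn-2.a} holds. Choose $\lambda$ so large that $c_0-\sum_{i\ge1}|c_i|\ge\frac12$. For $s\ge0$ we have $V(s)=\sum_ic_iV_0(\lambda^{-i}s)\ge\frac12V_0(s)$, which proves (1).

The operator $1-T_0$ is the Fourier multiplier $F(|\xi|^2)$, where
$$F(z)=\kappa^{-1}(4\pi)^{-1/2}\sum_ic_i\lambda^{-i}\bigl(1-e^{-\lambda^{2i}z}\bigr)\,.$$
This is a non-zero linear combination of $q+2$ real exponentials, one of them constant. By Rolle's theorem it has at most $q+1$ real zeros, counted with multiplicity. By Equation~\eqref{eqn-2.a} it vanishes to order $q+1$ at $0$. Since $F(z)\to1$ as $z\to\infty$, we have $0\le F\le C$ on $[0,\infty)$. Hence $F^2\le CF$ there, which proves (2).
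\end{proof}

Put $k_\rho(x):=\rho^{-m}k(x/\rho)$ and
$$
v_\rho^\Omega:=k_\rho*\one_\Omega-\tfrac12,\qquad
J_\rho(\Omega):=|\Omega|-\langle k_\rho*\one_\Omega,\one_\Omega\rangle
=\sum_ic_i\{|\Omega|-\beta_\Omega(\lambda^{2i}\rho^2)\}\,.
$$
If $\beta_\Omega$ has a regular series, then Equation~\eqref{eqn-2.a} gives
\begin{equation}\label{eqn-2.b}
\sup_{0<\rho\le1}\rho^{-2q-1}|J_\rho(\Omega)|<\infty\,.
\end{equation}
If $U$ is another set of finite measure and $f=\one_\Omega-\one_U$, then
\begin{equation}\label{eqn-2.c}
J_\rho(\Omega)-J_\rho(U)=-2\langle v_\rho^U,f\rangle-\langle k_\rho*f,f\rangle\,.
\end{equation}

\subsection{Estimates on smooth domains}
Let $0<\varepsilon\le\frac1{10}$. We call a smooth domain $U$ {\it $(\varepsilon,r)$-regular} if the following holds for each $y\in\partial U$. After a rigid motion taking $y$ to $0$ and a dilation by $1/r$, the set $U$ coincides in $B(0,2)$ with $\{x_m>\varphi(x')\}$, where
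$$\varphi(0)=0,\qquad\nabla\varphi(0)=0,\qquad\|\varphi\|_{C^{2q+4}(|x'|<2)}\le\varepsilon\,.$$
Every smooth domain is $(\varepsilon,r)$-regular for all small $r$. We write $\nu$ for the inward unit normal and $dy$ for surface measure. The empty set is allowed, with the distance to its boundary taken to be infinite.

\begin{lemma}\label{lem-2.2}
Let $U$ be $(\varepsilon,r)$-regular, let $y\in S:=\partial U$, and let $\rho\le r$.
\begin{enumerate}
\item $|v_\rho^U(y)|\le C\varepsilon(\rho/r)^{2q+1}+Ce^{-cr^2/\rho^2}$.
\item If $g\in C^\infty(S)$ and $g(y)=0$, then
$$\left|\int_Sk_\rho(y-y')g(y')dy'\right|\le\frac Cr\Bigl(\frac\rho r\Bigr)^{2q+1}
\sup_{y'\in S}\ e^{-|y-y'|/r}\sum_{j\le2q+2}r^j|\nabla^jg(y')|\,.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $r=1$ and $y=0$. Multiply $\varphi$ by a fixed cut-off function equal to $1$ on the unit ball, so that it is defined on $\R^{m-1}$. For $\rho\in\R$ and $z\in\R^{m-1}$ set
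$$\Phi(\rho,z):=\varphi(\rho z)/\rho=\int_0^1z\cdot\nabla\varphi(u\rho z)du\,.$$
Its $\rho$-derivatives of order at most $2q+2$ are bounded by $\varepsilon$ times a polynomial in $|z|$, and $\Phi(-\rho,-z)=-\Phi(\rho,z)$. Up to an error $O(e^{-c/\rho^2})$,
$$G_\rho*\one_U(0)-\tfrac12=-(4\pi)^{(1-m)/2}\int e^{-|z|^2/4}V_0(\Phi(\rho,z))dz\,.$$
The right side is odd in $\rho$. By Taylor's theorem it is a linear combination of $\rho,\rho^3,\dots,\rho^{2q-1}$, up to an error $O(\varepsilon\rho^{2q+1})$. Equation~\eqref{eqn-2.a} now gives (1).

For (2), split $g$ by a cut-off function supported in $B(0,1)$ and equal to $1$ on $B(0,\frac12)$. The outer part satisfies the estimate because of the Gaussian decay of $k$, as $S$ has bounded area in each unit ball. Let $\tilde g$ be the inner part multiplied by the area element, regarded as a function of $x'$. Its integral against $G_\rho$ is
\begin{equation}\label{eqn-2.d}
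\rho^{-1}\int G_1(z,\Phi(\rho,z))\,\tilde g(\rho z)dz\,.
\end{equation}
The integral here is even in $\rho$ and vanishes at $\rho=0$. Thus the expression in Equation~\eqref{eqn-2.d} is a linear combination of $\rho,\dots,\rho^{2q-1}$, up to an error $O(\|\tilde g\|_{C^{2q+2}}\rho^{2q+1})$. We apply Equation~\eqref{eqn-2.a} again.
\end{proof}

\begin{remark}\label{rem-2.3}\rm
The heat equation and the divergence theorem give
$$\beta_U'(t)=-\int_S\int_SG_{\sqrt t}(y-y')\,\nu(y)\cdot\nu(y')\,dy'dy\,.$$
The parity of the integral in Equation~\eqref{eqn-2.d}, used to arbitrarily high order, shows that $t^{1/2}\beta_U'(t)$ has an asymptotic series in integer powers of $t$. Thus $\beta_U$ has a regular series.
\end{remark}

\section{The proof of Theorem~\ref{thm-1.3}~(1) and Theorem~\ref{thm-1.4}~(1)}\label{sect-3}
In Section~\ref{sect-3.1} we pass from a smooth approximation of $\Omega$ at one scale to a better one at a smaller scale. In Section~\ref{sect-3.2} we iterate. The iteration can be continued as long as a local smallness condition holds, and in Sections~\ref{sect-3.3} and \ref{sect-3.4} we verify that condition in two different ways.

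Let $L$ be a large number, which will depend only on $m$ and $q$. The constants $c$ and $C$ do not depend on $L$. Put
$$\tau:=L^{-q-1},\qquad\varepsilon:=\tau^4,\qquad\delta:=\varepsilon^2L^{-m}\,.$$
For large $L$, the Gaussian tails $e^{-cL^2}$ are smaller than all of these. We measure the distance from $\Omega$ to a smooth domain $U$ by
$$e(U,r):=\int_{\Omega\sd U}\min\{\dist(x,\partial U),r\}\,dx\,.$$
Suppose $U$ is $(\varepsilon,L)$-regular and $B$ is a unit ball, and let $e_B$ be the contribution of $B$ to $e(U,1)$. For $0<s\le1$ we have $|(\Omega\sd U)\cap B|\le Cs+e_B/s$. Since $e_B\le|B|$, optimizing in $s$ gives
\begin{equation}\label{eqn-3.a}
|(\Omega\sd U)\cap B|^2\le Ce_B\,.
\end{equation}

\subsection{One step}\label{sect-3.1}
We work at scale $\rho=1$ and omit the subscript $\rho$.

\begin{lemma}\label{lem-3.1}
Let $U$ be $(\varepsilon,L)$-regular, let $S:=\partial U$, and suppose that $f:=\one_\Omega-\one_U$ satisfies $\int_B|f|\le\varepsilon/L$ for every unit ball $B$. Set
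$$E:=e(U,1),\qquad\gamma:=e^{-|\cdot|}*|f|,\qquad X:=-\kappa^{-2}(k*f)\nabla v^\Omega\,,$$
and set $U_\theta:=(\operatorname{id}+\theta X)(U)$ for $0\le\theta\le1$. If $L$ is large, then:
\begin{enumerate}
\item $|\nabla^jX|\le C\gamma\le C\varepsilon/L$ for $j\le2q+4$, and $\sup\gamma^2+\int_S\gamma^2dy\le CE$. Each $\operatorname{id}+\theta X$ is a diffeomorphism of $\R^m$, and each $U_\theta$ is $(\varepsilon,1)$-regular.
\item $e(U_1,1)\le C\bigl\{|J(\Omega)|+|J(U)|+\|v^U\|_{L^2(S)}E^{1/2}+\tau E\bigr\}$.
\item If $\delta_\Omega(L)<\delta$, then $|(\Omega\sd U_1)\cap B|\le\varepsilon L^{-m-1}$ for every unit ball $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivatives of $k$ are $O(e^{-|x|})$, which gives the bounds on $X$. The bounds on $\gamma^2$ follow from Equation~\eqref{eqn-3.a} and the Cauchy--Schwarz inequality, after summing over a covering by unit balls. On balls of bounded radius, the graphs which represent $S$ have $C^{2q+4}$ norm $O(\varepsilon/L)$, and so does $X$. Hence $U_\theta$ is $(C\varepsilon/L,1)$-regular. This proves (1).

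We prove (2) by estimating the two terms of Equation~\eqref{eqn-2.c}.

\smallskip\noindent{\it Normal coordinates.}
Let $s$ be the signed distance to $S$, positive in $U$. On $\{|s|\le L/2\}$ we use the coordinates $x=y+s\nu(y)$, in which $dx=(1+O(\varepsilon))ds\,dy$. Comparing $U$ with its tangent half-space at $y$ shows that
\begin{equation}\label{eqn-3.b}
v^U=V(s)+O(\varepsilon),\qquad\nabla v^U=V'(s)\nu(y)+O(\varepsilon)
\end{equation}
in this region. The first estimate also holds for $|s|\ge L/2$, where both $v^U$ and $V(s)$ equal $\pm\frac12+O(\varepsilon)$. Write $f=f_1+f_2$, where $f_1:=f\one_{\{|s|\le\tau\}}$, and set
$$w(y):=-\int_{-\tau}^\tau f\,ds,\qquad a(y):=\int_{-\tau}^\tau|f||s|\,ds,\qquad b:=\int|f_2|\min(|s|,1)\,dx\,.$$
Since $|f|\le1$ and $fs\le0$, we have
$$w^2\le2a,\qquad\Bigl(\int_{-\tau}^\tau|f|\,ds\Bigr)^2\le4a,\qquad\int_Sa\,dy+b\le CE,\qquad\|f_2\|_{L^1}\le E/\tau\,.$$
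In the rest of the proof of (2), unmarked norms are those of $L^2(S)$.

\smallskip\noindent{\it The linear term.}
For $|s|\le\tau$, Equation~\eqref{eqn-3.b} gives $v^U(y+s\nu)=v^U(y)+\kappa s+O(\tau|s|)$. For $|s|>\tau$ it gives $\operatorname{sign}(s)v^U\ge c\min(|s|,1)$, by Lemma~\ref{lem-2.1}~(1). Consequently
\begin{equation}\label{eqn-3.c}
-2\langle v^U,f\rangle\ge2\kappa\int_Sa\,dy+cb-C\|v^U\|E^{1/2}-C\tau E\,.
\end{equation}

\smallskip\noindent{\it The quadratic term.}
Let $Tw(y):=\kappa^{-1}\int_Sk(y-y')w(y')dy'$. By Schur's test, $T$ and the operator with kernel $e^{-|y-y'|}$ have norm at most $C$ on $L^2(S)$. The function $\gamma_2:=e^{-|\cdot|}*|f_2|$ satisfies $\gamma_2\le C\varepsilon$ and $\int_S\gamma_2dy\le CE/\tau$, so $\|\gamma_2\|^2\le C\tau^3E$. For $|s|\le\tau$,
\begin{equation}\label{eqn-3.d}
|(k*f)(y+s\nu)+\kappa Tw(y)|\le R(y):=C\tau\int_Se^{-|y-y'|}a(y')^{1/2}dy'+C\gamma_2(y)\,,
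\end{equation}
and $\|R\|\le C\tau E^{1/2}$. Thus $\langle k*f,f_1\rangle=\kappa\langle Tw,w\rangle+O(\tau E)$. Also $|\langle k*f,f_2\rangle|\le C\varepsilon E/\tau$. Together with Equations~\eqref{eqn-2.c} and \eqref{eqn-3.c}, this yields
\begin{equation}\label{eqn-3.e}
\kappa\int_S(2a-w^2)dy+\kappa\langle w-Tw,w\rangle+cb\le J(\Omega)-J(U)+C\|v^U\|E^{1/2}+C\tau E\,.
\end{equation}

\smallskip\noindent{\it Positivity.}
We claim that
\begin{equation}\label{eqn-3.f}
\|w-Tw\|^2\le C\langle w-Tw,w\rangle+C\tau\|w\|^2\,.
\end{equation}
Points at intrinsic distance more than $L$ on $S$ are at Euclidean distance more than $L/2$. We may therefore delete such pairs from the kernel of $T$, changing $T$ by $O(\tau)$ in norm. The curvature of $S$ is $O(\varepsilon)$, so each intrinsic ball of radius $10/\tau$ is a graph of slope $O(\tau^3)$. Choose functions $\chi_i$ on $S$ with $\sum_i\chi_i^2=1$ and $|\nabla\chi_i|\le C\tau$, supported in intrinsic balls of radius $1/\tau$ which have bounded overlap. In the graph coordinates, $T$ differs from $T_0$ by $O(\tau)$ in norm on functions supported in one such ball. Hence Lemma~\ref{lem-2.1}~(2) gives Equation~\eqref{eqn-3.f} for each $\chi_iw$. Schur's test gives $\sum_i\|[\chi_i,T]w\|^2\le C\tau^2\|w\|^2$, and the claim follows on summing over $i$.

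\smallskip\noindent{\it The new domain.}
By (1), $\partial U_1$ is the normal graph over $S$ of a function $\tilde w=X\cdot\nu+O(\gamma^2)$, and $|\tilde w|\le C\varepsilon$. On $S$ we have $\nabla v^\Omega=\nabla v^U+O(\gamma)=\kappa\nu+O(\varepsilon)$. Thus $\tilde w=-\kappa^{-1}k*f+O(\varepsilon\gamma)$, and Equation~\eqref{eqn-3.d} gives
\begin{equation}\label{eqn-3.g}
\|\tilde w-Tw\|\le C\tau E^{1/2}\,.
\end{equation}
On each normal segment,
\begin{align*}
\int_{-\tau}^\tau|\one_{U_1}-\one_\Omega|\,|s-\tilde w|\,ds
&=\int_{-\tau}^\tau(\one_{\{s>\tilde w\}}-\one_\Omega)(s-\tilde w)\,ds\\
&=a-w\tilde w+\tfrac12\tilde w^2=\tfrac12(2a-w^2)+\tfrac12(w-\tilde w)^2\,.
\end{align*}
On $\{|s|>\tau\}$ the sets $U_1$ and $U$ agree, and $\dist(x,\partial U_1)\le2|s|$. Therefore
$$e(U_1,1)\le\int_S(2a-w^2)dy+\|w-\tilde w\|^2+2b\,.$$
Assertion (2) now follows from Equations~\eqref{eqn-3.e}, \eqref{eqn-3.f} and \eqref{eqn-3.g}.

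\smallskip
To prove (3), let $B=B(x,1)$, and choose a half-space $H$ such that $|(\Omega\sd H)\cap B(x,L)|\le\varepsilon^2$. Then $|(U\sd H)\cap B(x,6)|\le C\varepsilon$. If $\dist(x,S)\ge2$, this forces $H$, $U$ and $U_1$ to coincide on $B$, and there is nothing more to prove.

Suppose $\dist(x,S)<2$. Let $\ell$ be the signed distance to $\partial H$, positive in $H$. In $B(x,6)$ the surface $S$ lies within $O(\varepsilon)$ of a hyperplane, so the volume estimate gives $\ell=O(\varepsilon)$ on $S\cap B(x,4)$. At a point $y$ of this set, comparison of $\Omega$ with $H$ gives
$$v^\Omega=\kappa\ell+O(\varepsilon^2),\qquad\nabla v^\Omega=\kappa\nabla\ell+O(\varepsilon^2)\,.$$
By Lemma~\ref{lem-2.2}~(1), $k*f=v^\Omega-v^U=\kappa\ell+O(\varepsilon L^{-2q-1})$ at $y$. Hence
$$\ell(y+X(y))=\ell(y)+\nabla\ell\cdot X(y)=O(\varepsilon L^{-2q-1})\,.$$
So $\partial U_1\cap B(x,3)$ lies in a slab $\{|\ell|\le C\varepsilon L^{-2q-1}\}$. On each side of this slab in $B(x,3)$, the function $\one_{U_1}-\one_H$ is constant and has integral $O(\varepsilon)$, so it vanishes. Thus $|(\Omega\sd U_1)\cap B|\le\varepsilon^2+C\varepsilon L^{-2q-1}$, which proves (3).
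\end{proof}

\subsection{The iteration}\label{sect-3.2}
Let $0<r_0\le1$, let $r_n:=r_0L^{-n}$, and let $U_0$ be $(\varepsilon,r_0)$-regular. From now on $U_n$ denotes the $n$-th domain of the iteration. Suppose that $U_n$ has been defined, is $(\varepsilon,r_n)$-regular, and satisfies
\begin{equation}\tag{$C_n$}
|(\Omega\sd U_n)\cap B(x,r_{n+1})|\le\varepsilon L^{-1}r_{n+1}^m\quad\text{for all }x\in\R^m\,.
\end{equation}
We apply Lemma~\ref{lem-3.1} with $r_{n+1}$ as the unit of length. This gives a vector field $X_n$ and an $(\varepsilon,r_{n+1})$-regular domain $U_{n+1}:=(\operatorname{id}+X_n)(U_n)$. Put $e_n:=e(U_n,r_n)$. In the original units, Lemma~\ref{lem-3.1}~(1) provides functions $\gamma_n$ with $\gamma_n(x')\le e^{|x-x'|/r_{n+1}}\gamma_n(x)$ and
\begin{equation}\label{eqn-3.h}
|\nabla^jX_n|\le Cr_{n+1}^{-j}\gamma_n\quad(j\le2q+4),\qquad
r_{n+1}^{m-1}\sup\gamma_n^2+\int_{\partial U_n}\gamma_n^2\,dy\le Ce_n\,.
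\end{equation}
With $\rho=r_{n+1}$, Lemma~\ref{lem-3.1}~(2) becomes
\begin{equation}\label{eqn-3.i}
e_{n+1}\le C\bigl\{\rho|J_\rho(\Omega)|+\rho|J_\rho(U_n)|+\rho\|v_\rho^{U_n}\|_{L^2(\partial U_n)}e_n^{1/2}+\tau e_n\bigr\}\,.
\end{equation}

\begin{lemma}\label{lem-3.2}
Let $L$ be large. Suppose that $A\ge1$, that $e_0\le A^2r_0^q$, and that
\begin{equation}\label{eqn-3.j}
|J_\rho(\Omega)|+|J_\rho(U_0)|+\|v_\rho^{U_0}\|_{L^2(\partial U_0)}\le A\rho^{2q+1}\quad\text{for }0<\rho\le1\,.
\end{equation}
\begin{enumerate}
\item If $(C_0),\dots,(C_n)$ hold, then $e_{n+1}\le A^2r_{n+1}^q$.
\item If $(C_n)$ holds for all $n$ and $1\le j<(q+1-m)/2$, then $\Omega=\Psi(U_0)$ for a $C^j$ diffeomorphism $\Psi$ of $\R^m$. For fixed $A$, the norm $\|\Psi-\operatorname{id}\|_{C^j}$ has a bound which tends to $0$ with $r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction, and so assume $e_i\le A^2r_i^q$ for $i\le n$. Fix $\rho=r_{n+1}$. We estimate the terms of Equation~\eqref{eqn-3.i} which involve $U_n$ by following them along the deformation from $U_0$ to $U_n$. Write $\mathcal V(U):=\rho\|v_\rho^U\|_{L^2(\partial U)}$.

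For $i<n$ and $0\le\theta\le1$, the domain $U_{i,\theta}:=(\operatorname{id}+\theta X_i)(U_i)$ is $(\varepsilon,r_{i+1})$-regular and moves with velocity $Y:=X_i\circ(\operatorname{id}+\theta X_i)^{-1}$. For $y\in\partial U_i$ put $y_\theta:=y+\theta X_i(y)$. Then
\begin{align}
\frac d{d\theta}v_\rho^{U_{i,\theta}}(y_\theta)&=\int_{\partial U_{i,\theta}}k_\rho(y_\theta-y')\{Y(y_\theta)-Y(y')\}\cdot\nu(y')\,dy'\,,\label{eqn-3.k}\\
\frac d{d\theta}J_\rho(U_{i,\theta})&=2\int_{\partial U_{i,\theta}}v_\rho^{U_{i,\theta}}\,Y\cdot\nu\,dy'\,.\label{eqn-3.l}
\end{align}
By Lemma~\ref{lem-2.2}~(2) and Equation~\eqref{eqn-3.h}, the right side of Equation~\eqref{eqn-3.k} is at most $Cr_{i+1}^{-1}(\rho/r_{i+1})^{2q+1}\gamma_i(y)$ in absolute value. Since $\rho/r_{i+1}=L^{-(n-i)}$ and the Jacobian of $y\mapsto y_\theta$ is close to $1$, we obtain
$$\mathcal V(U_{i,\theta})\le2\mathcal V(U_i)+C\eta_i,\quad\text{where}\quad\eta_i:=Ar_i^{q/2}L^{-(2q+2)(n-i)}\,.$$
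Define $\eta_{-1}$ by the same formula, with $r_{-1}=Lr_0$. Equation~\eqref{eqn-3.j} gives $\mathcal V(U_0)\le\eta_{-1}$, and $\eta_{i+1}\ge4\eta_i$. Summing a geometric series gives
$$\mathcal V(U_{i,\theta})\le C\eta_i\quad(0\le i<n),\qquad\mathcal V(U_n)\le C\eta_{n-1}\,.$$
In particular,
$$\mathcal V(U_n)e_n^{1/2}\le CA^2r_n^qL^{-q-2}=CA^2\rho^qL^{-2}\,.$$
Equations~\eqref{eqn-3.h} and \eqref{eqn-3.l} similarly give
$$\rho|J_\rho(U_n)-J_\rho(U_0)|\le C\sum_{i<n}\eta_ie_i^{1/2}\le CA^2r_n^q\sum_{i<n}L^{-(q+2)(n-i)}\le CA^2\rho^qL^{-2}\,.$$
Finally, $\rho|J_\rho(\Omega)|+\rho|J_\rho(U_0)|$ and $\tau e_n$ are each at most $A^2\rho^q/L$. Equation~\eqref{eqn-3.i} therefore gives $e_{n+1}\le CL^{-1}A^2\rho^q$. This proves (1) when $L\ge C$. We now regard $L$ as fixed.

By (1) and Equation~\eqref{eqn-3.h}, $\|X_n\|_{C^j}$ is at most a constant times $Ar_n^{(q+1-m)/2-j}$. These bounds are summable, and their sum tends to $0$ with $r_0$. Hence the compositions $(\operatorname{id}+X_n)\circ\dots\circ(\operatorname{id}+X_0)$ are uniformly bi-Lipschitz and converge in $C^j$ to a diffeomorphism $\Psi$ with the stated bound. The areas $\mathcal P(U_n)$ are bounded, so
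$$|\Omega\sd U_n|\le e_n/r_n+Cr_n\mathcal P(U_n)\to0\,.$$
Thus $\Omega=\Psi(U_0)$ up to a null set.
\end{proof}

\subsection{The proof of Theorem~\ref{thm-1.3}~(1)}\label{sect-3.3}
Suppose that $\beta_\Omega$ has a regular series, and that $\delta_\Omega(r)<\delta$ for $r\le Lr_0$, where $r_0\le1$. Put
$$U_0:=\{G_{r_0}*\one_\Omega>\tfrac12\}\,.$$
This set is bounded since $|\Omega|<\infty$. Take $r_0$ as the unit of length. For each $x$ there is a half-space $H$ with $|(\Omega\sd H)\cap B(x,L)|\le\varepsilon^2$. Then $G_1*\one_\Omega$ is within $C\varepsilon^2$ of $G_1*\one_H$ in $C^{2q+4}(B(x,L/2))$. By the implicit function theorem, $U_0$ is a smooth domain which is $(\varepsilon,r_0)$-regular, and $|(\Omega\sd U_0)\cap B(x,r_0)|\le C\varepsilon^2r_0^m$. Thus $(C_0)$ holds. Lemma~\ref{lem-3.1}~(3) shows that $(C_n)$ implies $(C_{n+1})$.

Equation~\eqref{eqn-2.b}, applied to $\Omega$ and to $U_0$, and Lemma~\ref{lem-2.2}~(1) show that the hypotheses of Lemma~\ref{lem-3.2} hold for some $A$. Hence $\Omega$ is a bounded $C^j$ domain for $j<(q+1-m)/2$.

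Let $\delta_m$ be the value of $\delta$ which corresponds to $q=m+4$. Under the hypothesis of the theorem, the argument above shows that $\Omega$ is a bounded $C^2$ domain. It follows that $\delta_\Omega(r)\to0$. The argument then applies for every $q$, so $\Omega$ is smooth.\qed

\subsection{The proof of Theorem~\ref{thm-1.4}~(1)}\label{sect-3.4}
Fix $j\ge2$ and $q\ge m+2j$, and take $U_0=\Omega_0$. If $\Omega\in\operatorname{Iso}(\Omega_0)$, then $J_\rho(\Omega)=J_\rho(\Omega_0)$. So Equation~\eqref{eqn-3.j} holds with a constant $A$ which is independent of $\Omega$ and of $r_0$. By Equation~\eqref{eqn-3.a}, the inequality $e_n\le A^2r_n^q$ implies
$$r_{n+1}^{-2m}|(\Omega\sd U_n)\cap B(x,r_{n+1})|^2\le CA^2L^{m+1}r_0^{q-m-1}\,.$$
Choose $r_0$ so small that this implies $(C_n)$ and that $\Omega_0$ is $(\varepsilon,r_0)$-regular. If $|\Omega\sd\Omega_0|\le A^2r_0^q$, then $e_0\le A^2r_0^q$, and Lemma~\ref{lem-3.2}~(1) shows inductively that every $(C_n)$ holds. Hence $\Omega=\Psi(\Omega_0)$, where $\|\Psi-\operatorname{id}\|_{C^j}$ is as small as we wish if $r_0$ is small.

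Taking $j=2$ shows that all but finitely many sets of the given sequence are $C^2$ domains. They are smooth by Theorem~\ref{thm-1.3}~(1). Since $j$ is arbitrary, they converge to $\Omega_0$ in $C^\infty$.\qed

\section{The proof of Theorem~\ref{thm-1.2} and Theorem~\ref{thm-1.4}~(2)}\label{sect-4}
In Sections~\ref{sect-4.1}--\ref{sect-4.3} we assume only that
\begin{equation}\label{eqn-4.a}
\beta_\Omega(t)=|\Omega|+b_0t^{1/2}+O(t^{3/2})\,,
\end{equation}
and we show that $\delta_\Omega(r)\to0$ if $m\le3$. Constants may now depend on $\Omega$. By Theorem~\ref{thm-1.1}~(1), $\Omega$ has finite perimeter and $b_0=-\pi^{-1/2}\mathcal P(\Omega)$. Write $\nabla\one_\Omega=\nu\sigma$, where $\sigma$ is the perimeter measure and $\nu$ is the inward unit normal. We refer to \cite{AFP} for sets of finite perimeter.

\subsection{A formula for the remainder}\label{sect-4.1}
For $y\in\R^m$ and a unit vector $\nu$ define
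$$d_r^\Omega(y,\nu):=\int_{\R^m}G_1(z)\,|z\cdot\nu|\,\bigl|\one_\Omega(y+rz)-\one_{\{z\cdot\nu>0\}}\bigr|\,dz\,.$$
Put $d_r(y):=d_r^\Omega(y,\nu(y))$ and $D(r):=\int d_r\,d\sigma$. Since $\partial_rG_r=-\dv(xG_r/r)$,
$$\frac d{dr}\beta_\Omega(r^2)=-\iint G_1(z)\,z\cdot\nu(y)\,\one_\Omega(y+rz)\,dz\,d\sigma(y)\,.$$
Also $\int G_1(z)(z\cdot\nu)_+dz=\pi^{-1/2}$. So for every set of finite measure and finite perimeter,
\begin{equation}\label{eqn-4.b}
\beta_\Omega(r^2)=|\Omega|-\pi^{-1/2}\mathcal P(\Omega)r+\int_0^rD(u)\,du\,.
\end{equation}
Comparison with tangent half-spaces in this way is used by Muratov and Simon \cite{MS} for nonlocal perimeters in the plane; see also Kn\"upfer and Shi \cite{KS}. We have $d_r\le2^{m+1}d_u$ for $r\le u\le2r$. Hence Equations~\eqref{eqn-4.a} and \eqref{eqn-4.b} imply
\begin{equation}\label{eqn-4.c}
D(r)\le Cr^2\quad\text{for }0<r\le1\,.
\end{equation}

\begin{lemma}\label{lem-4.1}
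Let $F\subset\R^m$ be measurable, let $\nu,\nu'$ be unit vectors, and let $|y-y'|\le Rr$. Then
$$|\nu-\nu'|^2+r^{-2}|(y-y')\cdot\nu'|^2\le C(m,R)\{d_r^F(y,\nu)+d_r^F(y',\nu')\}\,.$$
\end{lemma}

\begin{proof}
Take $r=1$. Put $\ell(x):=(x-y)\cdot\nu$, $\ell'(x):=(x-y')\cdot\nu'$ and $\eta:=|\nu-\nu'|+|\ell'(y)|$. Wherever $\ell\ell'<0$, the set $F$ disagrees with one of the two half-spaces. So the sum in braces is at least $c(m,R)$ times
$$I:=\int_{B(y,2)\cap\{\ell\ell'<0\}}\min(|\ell|,|\ell'|)\,dx\,.$$
If $\eta$ is small, then $|\ell'|\ge c\eta$ on a fixed fraction of the unit disc about $y$ in $\{\ell=0\}$. The normal line through each such point contributes at least $c\eta^2$, so $I\ge c\eta^2$. If $\eta$ is bounded below, then so is $I$ by compactness, since $I$ is continuous and vanishes only if $\eta=0$.
\end{proof}

\subsection{Weak curvature}\label{sect-4.2}
The second assertion below is a weak form of the statement that the second fundamental form lies in $L^2$, in the spirit of Hutchinson \cite{H}. We write $\dv_\nu Y:=\dv Y-\nu\cdot(\nu\cdot\nabla)Y$.

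\begin{lemma}\label{lem-4.2}
\ \begin{enumerate}
\item $\sigma(B(x,r))\le C(r^{m-1}+r^2)$ for all $x$ and all $r\le1$.
\item There is $h\in L^2(\sigma)$ such that, for all $g\in C_0^\infty(\R^m)$ and $Y\in C_0^\infty(\R^m;\R^m)$,
$$\left|\int g(\nu)\dv_\nu Y\,d\sigma\right|\le C_g\int|Y|h\,d\sigma\,.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\le1$, and let $B$ be a ball of radius $2r$ with $\sigma(B)>0$. Choose $y_B\in B$ at which $d_r$ exceeds its $\sigma$-essential infimum over $B$ by at most $r^2$, and put $\nu_B:=\nu(y_B)$. By Lemma~\ref{lem-4.1},
\begin{equation}\label{eqn-4.d}
|\nu-\nu_B|^2\le C(d_r+r^2)\quad\sigma\text{-almost everywhere on }B\,.
\end{equation}
If $\sigma(B)=0$, let $\nu_B$ be any unit vector.

Take $B=B(x,2r)$, and let $\chi$ be a standard cut-off function supported in $B$ and equal to $1$ on $B(x,r)$. Then
$$\int\chi\,d\sigma=-\int_\Omega\nu_B\cdot\nabla\chi\,dx+\frac12\int\chi|\nu-\nu_B|^2d\sigma\le Cr^{m-1}+Cr^2$$
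by Equations~\eqref{eqn-4.c} and \eqref{eqn-4.d}. This proves (1).

Next take a partition of unity $\{\chi_B\}$ subordinate to balls of radius $2r$ with bounded overlap, with $|\nabla\chi_B|\le C/r$. Put $N_r:=\sum_B\chi_B\nu_B$. Then $|N_r|\le1$. Since $\sum_B\nabla\chi_B=0$, Equation~\eqref{eqn-4.d} gives
$$|N_r-\nu|^2+r^2|\nabla N_r|^2\le C(d_r+r^2)\quad\sigma\text{-almost everywhere}\,.$$
Thus $N_r\to\nu$ in $L^2(\sigma)$, and along a sequence $r\downarrow0$ the functions $|\nabla N_r|$ converge weakly in $L^2(\sigma)$ to some $h$. Put $Z:=g(N_r)Y$. The vector field
$$(\dv Z)N_r+(Z\cdot\nabla)N_r-(\dv N_r)Z-(N_r\cdot\nabla)Z$$
is the divergence of an antisymmetric tensor with compact support. It is therefore divergence free, and its integral against $\nu\,d\sigma$ is zero. Separating the terms in which $Y$ is differentiated gives
$$\left|\int g(N_r)\{(\dv Y)N_r\cdot\nu-\nu\cdot(N_r\cdot\nabla)Y\}\,d\sigma\right|\le C_g\int|Y||\nabla N_r|\,d\sigma\,.$$
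Assertion (2) follows on letting $r\downarrow0$.
\end{proof}

\subsection{Flatness}\label{sect-4.3}
\begin{lemma}\label{lem-4.3}
If $m\le3$ and Equation~\eqref{eqn-4.a} holds, then $\delta_\Omega(r)\to0$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
Let $x_n\in\R^m$, let $r_n\downarrow0$, and put $F_n:=(\Omega-x_n)/r_n$. It suffices to show that a subsequence converges in $L^1_{\rm loc}$ to a half-space, to $\emptyset$, or to $\R^m$.

Let $W_n$ be the image of the perimeter measure of $F_n$ under $y\mapsto(y,\nu(y))$. Since $m\le3$, Lemma~\ref{lem-4.2}~(1) shows that these measures are locally uniformly bounded. After passing to a subsequence, $F_n\to F$ in $L^1_{\rm loc}$, and $W_n$ converges weakly to a Radon measure $W$ on $\R^m\times S^{m-1}$. The projection of $\nu W$ to $\R^m$ is $\nabla\one_F$.

Let $Y$ be supported in $B(0,R)$, and let $B_n:=B(x_n,Rr_n)$. By Lemma~\ref{lem-4.2},
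$$\left|\int g(\nu)\dv_\nu Y\,dW_n\right|\le Cr_n^{2-m}\int_{B_n}h\,d\sigma\le Cr_n^{(3-m)/2}\Bigl(\int_{B_n}h^2d\sigma\Bigr)^{1/2},$$
where $C$ depends on $g$ and $Y$. The right side tends to $0$, because $m\le3$ and $\sigma(B_n)\to0$. Thus $\int g(\nu)\dv_\nu Y\,dW=0$ for all $g$ and $Y$.

Disintegrate $W$ with respect to $\nu$, and let $Y$ run through a countable dense family. For almost every $\nu$, the conditional measure annihilates all derivatives in directions orthogonal to $\nu$. It is therefore invariant under translations in those directions. Consequently
$$W=\int W_P\,d\mu(P)$$
for a measure $\mu$ on the space of oriented affine hyperplanes $P$. Here $W_P$ is the product of surface measure on $P$ and the point mass at its normal $\nu_P$.

For fixed $R$, the continuous non-negative functions $d_R^{F_n}$ converge locally uniformly to $d_R^F$. By Equation~\eqref{eqn-4.c},
\begin{equation}\label{eqn-4.e}
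\int d_R^F\,dW\le\liminf_{n\to\infty}r_n^{1-m}D(Rr_n)\le CR^2\liminf_{n\to\infty}r_n^{3-m}\,.
\end{equation}
If $W=0$, then $F$ is $\emptyset$ or $\R^m$. Suppose $W\ne0$. If $m=2$, then $d_1^F$ vanishes somewhere, so $F$ is a half-plane.

If $m=3$, Equation~\eqref{eqn-4.e} shows that $\mu$-almost every $P$ satisfies
\begin{equation}\label{eqn-4.f}
\int_Pd_R^F(y,\nu_P)\,dy<\infty\quad\text{for all }R\in\mathbb N\,.
\end{equation}
Suppose that two distinct oriented planes $P$ and $P'$ have this property. Choose unit discs $\mathcal D\subset P$ and $\mathcal D'\subset P'$. Either $\nu_P\ne\nu_{P'}$, or $(y-y')\cdot\nu_{P'}$ is a non-zero constant for $y\in P$ and $y'\in P'$. There is a vector $\xi$ of length $3$ which is parallel to both planes. By Lemma~\ref{lem-4.1} there is $c>0$ such that, for every $i\in\mathbb Z$,
$$d_1^F(y,\nu_P)+d_1^F(y',\nu_{P'})\ge c\quad\text{for }y\in\mathcal D+i\xi,\ y'\in\mathcal D'+i\xi\,.$$
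Integrating over the discs and summing over $i$ contradicts Equation~\eqref{eqn-4.f}. Thus $\mu$ is concentrated on one oriented plane $P$, and $\nabla\one_F$ is a non-zero measure supported on $P$. So $F$ is a half-space.
\end{proof}

\subsection{Conclusion of the proofs}
If $m\le3$ and $\beta_\Omega$ has a regular series, then Lemma~\ref{lem-4.3} and Theorem~\ref{thm-1.3}~(1) show that $\Omega$ is a smooth domain. Together with Theorem~\ref{thm-1.1}~(2), this proves Theorem~\ref{thm-1.2}.

In particular, all members of $\operatorname{Iso}(\Omega_0)$ are smooth when $m\le3$. They have the same perimeter by Theorem~\ref{thm-1.1}~(1). They have the same distribution of distances, and hence the same diameter. After translations they all lie in one ball. By the compactness theorem for sets of bounded perimeter \cite{AFP}, any sequence of them has a subsequence which converges in $L^1$ to a set $\Omega_\infty$. The heat content is continuous under $L^1$ convergence, so $\Omega_\infty\in\operatorname{Iso}(\Omega_0)$, and $\Omega_\infty$ is therefore smooth. By Theorem~\ref{thm-1.4}~(1), applied to $\Omega_\infty$, the subsequence converges in $C^\infty$. This proves Theorem~\ref{thm-1.4}~(2).\qed

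\begin{remark}\rm
Finitely many terms of the series give finite regularity. The proof shows that if $m\le3$, $q\ge m+4$ and $\beta_\Omega(t)=|\Omega|+\sum_{i<q}b_it^{i+1/2}+O(t^{q+1/2})$, then $\Omega$ is a bounded $C^j$ domain for $j<(q+1-m)/2$. We have not tried to optimize this range.
\end{remark}

\begin{remark}\label{rem-4.5}\rm
The class $\operatorname{Iso}(\Omega_0)$ can contain a continuum of non-congruent domains. Let $U\subset\R^3$ be a smooth cup-shaped solid of revolution about the $x_3$-axis. Arrange that the floor inside the cup is a flat disc in $\{x_3=0\}$, and that the outer wall is cylindrical near $\{x_3=0\}$. Let $A_0$ be a small smooth bump on the floor, away from the axis, and let $A_\theta$ be its rotation through the angle $\theta$ about the axis. Then $-A_\theta$ lies just under the floor. Let $A'$ be a small smooth bump on the outer wall near $\{x_3=0\}$. Define smooth domains $\Omega_\theta$ by
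$$\one_{\Omega_\theta}=\one_U+(\one_{A'}+\one_{-A'})+(\one_{A_\theta}-\one_{-A_\theta})\,.$$
The first summand is invariant under the rotations. Under $x\mapsto-x$ the second is even and the third is odd, so their cross term in the heat content vanishes. Hence $\beta_{\Omega_\theta}$ is independent of $\theta$, although the angle between the bumps varies.
\end{remark}

\section{The proof of Theorem~\ref{thm-1.3}~(2)}\label{sect-5}
Let $m\ge4$. By Equation~\eqref{eqn-4.b}, it suffices to find a set with two conical points for which $D(r)$ has an asymptotic series in even powers of $r$. In Section~\ref{sect-5.1} we show that a conical point contributes just one other term. In Section~\ref{sect-5.2} we show that this term can have either sign.

\subsection{The contribution of a cone}\label{sect-5.1}
At a smooth boundary point, in the notation of the proof of Lemma~\ref{lem-2.2},
$$d_r(y)=\int_{\R^{m-1}}\int_0^{\Phi(r,z)}sG_1(z,s)\,ds\,dz+O(e^{-c/r^2})\,.$$
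The integral is a smooth even function of $r$ which vanishes at $0$. So $d_r(y)$ has an asymptotic series in $r^2,r^4,\dots$. The coefficients are continuous, and the remainder estimates locally uniform, as the point and the boundary near it vary smoothly.

For $1\le p\le m-1$ and $a>0$ consider the cone
$$\mathcal C_{p,a}:=\{(x',x'')\in\R^p\times\R^{m-p}:|x'|<a|x''|\}\,.$$
By symmetry and scaling, $d_r(y)=\psi_{p,a}(r/|y'|)$ on its boundary. The functions $\psi_{p,a}$ are uniformly bounded, and $\psi_{p,a}(s)\sim\sum_{j\ge1}\psi_js^{2j}$ as $s\downarrow0$. The part of the boundary where $|y'|\le1$ contributes
$$\omega_{p,a}\int_0^1\psi_{p,a}(r/u)u^{m-2}du=\omega_{p,a}\,r^{m-1}\int_r^\infty\psi_{p,a}(s)s^{-m}ds$$
to $D(r)$, where $\omega_{p,a}:=|S^{p-1}|\,|S^{m-p-1}|\,a^{p-m}(1+a^2)^{1/2}$. The Mellin transform
$$\mathcal M_{p,a}(\alpha):=\int_0^\infty\psi_{p,a}(s)s^{-\alpha}ds,\qquad1<\Re(\alpha)<3,$$
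continues meromorphically to $\Re(\alpha)>1$, with at most simple poles at $\alpha=2j+1$, of residue $-\psi_j$. Subtracting the Taylor series of $\psi_{p,a}$ near $0$ shows that the contribution above is an asymptotic series in even powers of $r$, plus the single term
\begin{equation}\label{eqn-5.a}
\begin{array}{lll}
\omega_{p,a}\mathcal A_{p,a}\,r^{m-1},&\mathcal A_{p,a}:=\mathcal M_{p,a}(m),&\text{if $m$ is even},\\[3pt]
\omega_{p,a}\mathcal A_{p,a}\,r^{m-1}\log r,&\mathcal A_{p,a}:=\operatorname{Res}_{\alpha=m}\mathcal M_{p,a}(\alpha),&\text{if $m$ is odd}.
\end{array}
\end{equation}

\subsection{Thin cones}\label{sect-5.2}
Seen from a boundary point with $|y'|=1$, the cone converges locally smoothly as $a\downarrow0$ to the cylinder $\{|x'|<1\}$. We use the subscript $a=0$ for this cylinder. By the uniform remainder estimates and dominated convergence, $\mathcal A_{p,a}$ is continuous in $a\in[0,\infty)$.

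For the cylinder we may integrate out $x''$. Let $G$ be the Gaussian $G_1$ of $\R^p$. If $y$ lies on the unit sphere of $\R^p$ and $\nu=-y$, then $y+sz$ lies in the unit ball exactly when $s|z|^2<2z\cdot\nu$. Thus
$$\psi_{p,0}(s)=\int_{\{0<2z\cdot\nu<s|z|^2\}}G(z)\,z\cdot\nu\,dz\,.$$
Integrating first in $s$, and then using polar coordinates, we find
$$\mathcal M_{p,0}(\alpha)=\frac{2^{1-\alpha}}{\alpha-1}\int_{\{z\cdot\nu>0\}}G(z)|z|^\alpha\Bigl(\frac{z\cdot\nu}{|z|}\Bigr)^{2-\alpha}dz
=c_p(\alpha)\frac{\Gamma(\frac{3-\alpha}2)}{\Gamma(\frac{p+2-\alpha}2)}\,,$$
where $c_p$ is holomorphic for $\Re(\alpha)>1$ and positive for real $\alpha>1$.

Take $p=1$ if $m$ is even, and $p=2$ if $m$ is odd. In the first case the quotient of Gamma functions is $1$, and in the second it has a simple pole at $\alpha=m$. Hence $\mathcal A_{p,0}\ne0$. Since $m\ge4$, we have $p+2\le m-1$ in both cases. Replacing $p$ by $p+2$ multiplies the quotient by $2/(p+2-\alpha)$, which is negative at $\alpha=m$. Therefore $\mathcal A_{p,0}$ and $\mathcal A_{p+2,0}$ have opposite signs.

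Both $\omega_{p,a}$ and $\omega_{p+2,a}$ tend to infinity as $a\downarrow0$. By the intermediate value theorem there are $a,a'>0$ with
$$\omega_{p,a}\mathcal A_{p,a}+\omega_{p+2,a'}\mathcal A_{p+2,a'}=0\,.$$
Intersect each of $\mathcal C_{p,a}$ and $\mathcal C_{p+2,a'}$ with a large ball about its vertex, round off the new edges, and translate the two sets so that their closures are disjoint. Let $\Omega$ be their union. On the two conical parts $\{|y'|\le1\}$ of $\partial\Omega$, these modifications change $d_r$ by $O(e^{-c/r^2})$. The rest of $\partial\Omega$ stays away from the vertices and contributes a series in even powers of $r$. The two terms given by Equation~\eqref{eqn-5.a} cancel. Hence $\beta_\Omega$ has a regular series, although $\Omega$ is not a smooth domain.\qed

\end{document}
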